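\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathbb{K}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}

\title{A short proof of the Weber--Wojciechowski theorem on Auerbach bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a real or complex Banach space of dimension $n$ has at least $n(n-1)/2+1$ Auerbach bases. It uses an explicit map which increases the determinant, one parity count and the pigeonhole principle. An elementary perturbation shows that any prescribed number of Auerbach bases is exceeded on a set of norms which is open and dense for the Hausdorff distance.
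\end{abstract}

\maketitle

\section{Introduction}

Let $\K=\R$ or $\C$, and let $n\geq2$. A basis of a Banach space $(\K^n,\|\cdot\|)$ is an \emph{Auerbach basis} if its vectors and its coordinate functionals all have norm one. Two bases are \emph{different} if they cannot be made equal by reordering the vectors and multiplying them by unimodular scalars. Maximizing the determinant over the unit ball produces one Auerbach basis (cf.~\cite{Day,Tay}). Plichko \cite{Pli} showed that there is always a second one, and Pe{\l}czy\'nski conjectured that there are at least $n$. Weber and Wojciechowski \cite[Theorem 1]{WW} settled the conjecture with a quadratic bound, and added larger bounds for generic norms. We prove their theorem in the following form.

\begin{theorem}\label{main}
1) Every norm on $\K^n$ has at least $\frac12n(n-1)+1$ different Auerbach bases.

2) For every $m$ there is a set of norms on $\K^n$, open and dense for the Hausdorff distance between unit balls, all of whose members have at least $m$ different Auerbach bases. The same holds within the class of $C^2$-smooth norms.
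\end{theorem}

The second part is stated in \cite{WW} for $C^2$-smooth norms, with $m=2^{\lfloor n/2\rfloor}+4$ over $\R$ and $m=n!$ over $\C$. Since here $m$ is arbitrary, the Baire theorem gives

\begin{corollary}
The norms on $\K^n$ with infinitely many different Auerbach bases contain a dense $G_\delta$ set.
\end{corollary}

For smooth real norms the first part is due to Blagojevi\'c and Karasev \cite[Corollary 3.5]{BK}, who applied Lusternik--Schnirelmann theory to the determinant. To treat all norms, \cite{WW} trivializes the determinant locally away from the Auerbach bases, proves a Lusternik--Schnirelmann theorem for continuous functions, and estimates the category of the space of unordered bases from the cohomology ring of the flag variety. Guerra, Jana and Maiti \cite{GJM} follow the same plan; they supply the local step over $\C$ and improve some of the bounds in low dimensions. For the second part \cite{WW} uses Morse theory and approximation by algebraic bodies.

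Our argument treats both fields at once, and smoothness of the norm plays no role in it. In Section \ref{map} we write down a continuous map $T$ which increases the determinant of every basis that is not Auerbach. In Section \ref{flag} we prove a known lemma of Borsuk--Ulam type. The invariance of the intersection number modulo 2, used there, is the only theorem of topology that we quote. In Section \ref{orbit} the first part of Theorem \ref{main} is read off from a single orbit of $T$. In Section \ref{generic} we obtain the second part by adding corners to the unit ball.

\medskip

Several ideas are borrowed. The map $T$ is a round of the projected gradient method of optimization, applied to one vector at a time. Rudyak and Schlenk \cite{RS} developed Lusternik--Schnirelmann theory for maps with a Lyapunov function. Forcing a long trajectory through given cycles at widely spaced times is a device from Morse and Floer theory (cf.~Albers and Hein \cite{AH}), and Section \ref{orbit} is a discrete version of it. Creating local maxima which survive perturbation is a familiar way to study typical convex bodies (cf.~\cite{RRVZ} for double normals).

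\section{Bases in the unit ball}\label{map}

We write $\langle\cdot,\cdot\rangle$ for the standard inner product of $\K^n$, linear in the first variable, $|\cdot|$ for the Euclidean length, and $e=(e_1,\dots,e_n)$ for the standard basis. A \emph{ball} means the closed unit ball of some norm on $\K^n$. For an $n$-tuple of vectors $x=(x_1,\dots,x_n)$ put
$$v(x)=|\det(x_1,\dots,x_n)|\,.$$
Bases with unequal values of $v$ are different. If $x$ is a basis, we represent its coordinate functionals by the vectors $x_i^*$ with $\langle x_j,x_i^*\rangle=\delta_{ij}$. Two observations will be used.

\begin{itemize}
\item[(a)] Replacing $x_i$ by $y$ multiplies $v(x)$ by $|\langle y,x_i^*\rangle|$.
\item[(b)] Let $D$ be a ball and $x\in D^n$ a basis. If $\re\langle y,x_i^*\rangle\leq1$ for all $y\in D$ and all $i$, then $x$ is an Auerbach basis of $D$.
\end{itemize}
The first is Cramer's rule. In the second, invariance of $D$ under unimodular scalars shows that the $i$-th functional has norm at most $1$. It takes the value $1$ at $x_i\in D$, so both it and $x_i$ have norm $1$.

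Fix a ball $D$, scaled so that it contains the Euclidean unit ball. The set
$$M=\{x\in D^n\,:\,v(x)\geq1\}$$
is compact and contains the set $U$ of orthonormal bases. The group
$$G=\{t\in\K^n\,:\,|t_1|=\dots=|t_n|=1\}$$
acts on $M$ and on $U$ by $tx=(t_1x_1,\dots,t_nx_n)$.

\begin{proposition}\label{ascent}
There is a continuous map $T:M\to M$ commuting with $G$ such that $v(Tx)\geq v(x)$ for all $x\in M$, with equality only if $x$ is an Auerbach basis.
\end{proposition}

\begin{proof}
Let $P:\K^n\to D$ be the Euclidean nearest point map. It is continuous and commutes with unimodular scalars. Let $T_i$ be the map which replaces $x_i$ by
$$x_i'=P(x_i+x_i^*)$$
and keeps the other vectors. It is continuous, and it commutes with $G$ because $(tx)_i^*=t_ix_i^*$. The usual characterization of the nearest point of a convex set reads
\begin{equation}\label{nearest}
\re\langle y-x_i',\;x_i+x_i^*-x_i'\rangle\leq0\qquad\text{for all }y\in D\,.
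\end{equation}
Taking $y=x_i$ gives $\re\langle x_i',x_i^*\rangle\geq1+|x_i'-x_i|^2$, so by (a)
$$v(T_ix)\geq\big(1+|x_i'-x_i|^2\big)\,v(x)\,.$$
Thus $T_i$ maps $M$ to $M$, and it strictly increases $v$ at every point which it moves. Put $T=T_n\circ\dots\circ T_1$. If $v(Tx)=v(x)$, then none of the $n$ steps moves $x$. In that case (\ref{nearest}) becomes $\re\langle y,x_i^*\rangle\leq1$ for every $i$, and (b) applies.
\end{proof}

\section{A parity count on the flag variety}\label{flag}

From now on $d=\frac12n(n-1)$. The real case of the next lemma is due to Chan, Chen, Frick and Hull \cite{CCFH} and is implicit in the work of Fadell and Husseini \cite{FH}. The complex case is in Sadovek and Sober\'on \cite[Theorem 1.4]{SS}. We prove it by the standard comparison with a model map (cf.~\cite{MS}).

\begin{lemma}\label{zero}
Let $f_{ij}:U\to\K$, for $1\leq i<j\leq n$, be continuous functions satisfying $f_{ij}(tx)=t_if_{ij}(x)$ for $t\in G$. Then these $d$ functions have a common zero.
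\end{lemma}

\begin{proof}
Let $t\in G$ act on $\K^d$ by multiplying the coordinate $(i,j)$ by $t_i$. A family $f=(f_{ij})$ as above is a section of the vector bundle $(U\times\K^d)/G$ over the flag variety $U/G$. The base is a closed manifold, and its real dimension $d\cdot\dim_\R\K$ equals the real rank of the bundle. For such a bundle all smooth sections transverse to the zero section have the same number of zeros modulo $2$, since any two sections are homotopic \cite[Ch.~2, \S4]{GP}. If $f$ had no zero, neither would a close smooth approximation of it. So it suffices to exhibit one transverse section with exactly one zero.

Take $g_{ij}(x)=\langle x_i,e_j\rangle$, the entries below the diagonal of the matrix with columns $x_i$. A triangular orthogonal or unitary matrix is diagonal, so the class of $e$ is the only zero of $g$. The tangent space of $U/G$ at this point consists of the skew-Hermitian matrices over $\K$ with zero diagonal. The derivative of $g$ sends such a matrix to its entries below the diagonal, and is therefore an isomorphism.
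\end{proof}

\section{Estimate based on a single orbit}\label{orbit}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
We may assume that $D$ has only finitely many different Auerbach bases. Their vectors lie on finitely many lines, so some linear functional $\varphi$ is nonzero on all of these vectors. The compact set
$$Z=\{x\in M\,:\,\varphi(x_i)=0\text{ for some }i\}$$
contains no Auerbach basis. By Proposition \ref{ascent} there is $\eps>0$ such that
\begin{equation}\label{jump}
v(Tx)\geq v(x)+2\eps\qquad\text{for }x\in Z\,.
\end{equation}

Call $x\in M$ \emph{good} if $|v(x)-v(a)|<\eps$ for some Auerbach basis $a$. The points which are not good also form a compact set containing no Auerbach basis. On this set $T$ increases $v$ by at least some $\eta>0$. Choose an integer $N$ with $N\eta>\max_Mv$. Then among any $N$ consecutive terms of any orbit $x,Tx,T^2x,\dots$ at least one is good.

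Number the pairs $i<j$ from $1$ to $d$, and for the $k$-th pair put
$$f_{ij}(x)=\varphi\big((T^{kN}x)_i\big)\,,\qquad x\in U\,.$$
Since $T$ commutes with $G$, Lemma \ref{zero} applies. It gives $x\in U$ with
$$T^Nx,\;T^{2N}x,\;\dots,\;T^{dN}x\;\in\;Z\,.$$
For $k=0,1,\dots,d$ choose a good point $y^k$ among $T^{kN+1}x,\dots,T^{(k+1)N}x$, and an Auerbach basis $a^k$ with $|v(y^k)-v(a^k)|<\eps$. As $v$ does not decrease along the orbit, (\ref{jump}) gives
$$v(y^k)\geq v(T^{kN+1}x)\geq v(T^{kN}x)+2\eps\geq v(y^{k-1})+2\eps\qquad\text{for }k=1,\dots,d\,.$$
Hence $v(a^0)<v(a^1)<\dots<v(a^d)$, and these $d+1$ Auerbach bases are different.
\end{proof}

\section{Generic norms}\label{generic}

For $0<q<1$ the balls $D$ with $qL\subset D\subset q^{-1}L$ form a neighbourhood of the ball $L$ in the Hausdorff metric, and these neighbourhoods shrink to $L$ as $q\to1$. We first show that an Auerbach basis placed at corners of $L$ survives a perturbation.

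\begin{lemma}\label{stable}
Let $L$ be a ball and $u\in L^n$ an orthonormal basis. Suppose that for some $\delta>0$
\begin{equation}\label{corner}
|\langle y,u_i\rangle|+\delta\,|\langle y,u_j\rangle|\leq1\qquad\text{for all }y\in L\text{ and }i\neq j\,.
\end{equation}
Then for every neighbourhood $V$ of $u$, each ball sufficiently close to $L$ has an Auerbach basis in $V$.
\end{lemma}

\begin{proof}
For $x\in L^n$ put $x_{ij}=\langle x_i,u_j\rangle$ and $s(x)=\max_{i\neq j}|x_{ij}|$. By (\ref{corner}) all $|x_{ij}|$ are at most $1$, and some $|x_{ii}|$ is at most $1-\delta s(x)$. Every term of $\det(x_{ij})$ other than the diagonal one has at least two off-diagonal factors. Hence
\begin{equation}\label{leibniz}
v(x)\leq\prod_i|x_{ii}|+n!\,s(x)^2\leq1-\delta s(x)+n!\,s(x)^2\,.
\end{equation}
Take $0<\rho<\delta/n!$, and then $0<r<1$ with $r^n>1-\delta\rho+n!\rho^2$.

Let $D$ be a ball with $rL\subset D\subset L$, and let $x$ maximize $v$ on the compact set $\{x\in D^n:s(x)\leq\rho\}$. This set contains $ru$, so $v(x)\geq r^n$. Now (\ref{leibniz}) gives
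$$s(x)<\rho\qquad\text{and}\qquad 1-\delta\rho<|x_{ii}|\leq1\quad\text{for all }i\,.$$
Acting by $G$ we may assume that all $x_{ii}\geq0$, and then $x$ is within $O(\rho)$ of $u$. Since $s(x)<\rho$, we stay in the set if we replace $x_i$ by $(1-\tau)x_i+\tau y$, where $y\in D$ and $\tau>0$ is small. By (a) and maximality, $|1-\tau+\tau\langle y,x_i^*\rangle|\leq1$, so $\re\langle y,x_i^*\rangle\leq1$. By (b), $x$ is an Auerbach basis of $D$.

Finally, if $qL\subset D\subset q^{-1}L$ with $q^2\geq r$, apply the above to $qD$ and divide the resulting basis by $q$. For $\rho$ small and $q$ close to $1$ it lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Let $\mathcal O$ be the interior of the set of balls with at least $m$ different Auerbach bases. We show that $\mathcal O$ is dense. Take a ball $D$ and $0<q<1$. After a linear change of coordinates $e$ is an Auerbach basis of $D$, so $e_i\in D$ and $|\langle y,e_i\rangle|\leq1$ on $D$. Rotate $e_1,e_2$ in their plane through $m$ distinct, sufficiently small angles. This gives different orthonormal bases $u^1,\dots,u^m$ such that for all $i,k$
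$$u_i^k\in q^{-1}D\qquad\text{and}\qquad|\langle y,u_i^k\rangle|<1\quad\text{for }y\in qD\,.$$
Let $L$ be the convex hull of
$$S=qD\;\cup\;\bigcup_{i,k}\{\lambda u_i^k\,:\,|\lambda|=1\}\,.$$
It is a ball, and $qD\subset L\subset q^{-1}D$.

We check (\ref{corner}) for $u=u^k$ and given $i\neq j$. At the points $y=\lambda u_i^k$ it holds for any $\delta$. The remaining points of $S$ form a compact set on which $|\langle y,u_i^k\rangle|<1$: on $qD$ by construction, and elsewhere by the Cauchy--Schwarz inequality. So for small $\delta$ the inequality holds on $S$, and by convexity on $L$.

By Lemma \ref{stable} every ball near $L$ has Auerbach bases near each of $u^1,\dots,u^m$. These are different, because the $u^k$ lie in distinct orbits of the compact group generated by $G$ and the permutations. Thus $L\in\mathcal O$, and $\mathcal O$ is dense.

The smooth norms are dense as well. Indeed, any norm is approximated by $\big(\sum_l|\varphi_l(y)|^{2p}\big)^{1/2p}$, where the $\varphi_l$ form a fine finite net in the dual sphere and $p$ is a large integer. Therefore $\mathcal O$ meets the class of $C^2$-smooth norms in an open dense subset of that class.
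\end{proof}

\begin{remark}\rm
The topology in part 2 is the Hausdorff one, as in the statement of \cite[Theorem 1]{WW}. We make no claim about density in the finer $C^2$ topology. We also note that the complex bound $n!$ is derived in \cite[Section 4]{WW} from the assertion that the rational cohomology of the unordered complex flag variety has dimension $n!$. That dimension is in fact $1$ (see \cite[Section 2.2]{GJM}; for $n=2$ the space is $\R\mathbb P^2$). The proof above establishes the stated bound without this step.
\end{remark}

\section{Summary}

The table shows what replaces each ingredient of the original proof.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.47\textwidth}|p{0.41\textwidth}|}
\hline
In \cite{WW} & Here\\
\hline
local product structure of the determinant & the step $x_i\mapsto P(x_i+x_i^*)$\\
\hline
homotopy type of the space of bases, its cohomology ring, category of coverings & a triangular unitary matrix is diagonal; parity of zeros\\
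\hline
minimax values, deformations, cup-length & pigeonhole along one orbit\\
\hline
Morse theory, fundamental groups, generic algebraic bodies & added corners and inequality (\ref{leibniz})\\
\hline
\end{tabular}
\end{center}

\end{document}
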